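# Complete Wetting of Structured Substrates beyond the Sharp-Kink Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete wetting of periodic topographies by a fluid with dispersion forces is analyzed within mean-field density functional theory. The results are proved for the unrestricted minimizer of the functional, without assuming a steplike profile, a local interface Hamiltonian or a flat interface. For flat-topped patterns of large size $R$ we determine the film at all undersaturations $\Delta\mu\ll 1/R$. One scaling function, of the variable $R^2\Delta\mu^{4/3}$, joins the postfilling regime and its pit–groove covariance to the effective planar regime. Contrary to an earlier conclusion, the latter regime does not require vertical walls. Near coexistence the film height depends, to leading order, only on the height distribution of the substrate. This gives a second covariance, which also holds for the laterally averaged film. Without a flat top, intermediate growth exponents between $1/3$ and $1$ occur, such as $2/5$ for sinusoids, $1/2$ for sawteeth and $1$ for pyramids.

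## I. Introduction

Topography changes the growth of a wetting film, as shown both by experiments on nanopatterned silicon [1,2] and by the theory of wedges and cones [3]. Tasinkevych and Dietrich [4] studied arrays of pits and grooves by minimizing a sharp-kink interface Hamiltonian numerically. Once the cavities have filled, they found three regimes:

- In the *postfilling* regime the meniscus in a pit at undersaturation $\Delta\mu$ matches that in a groove at $\Delta\mu/2$. Lateral averages violate this covariance.
- In the *effective planar* regime the film is flat and its height is the planar one times $\Phi_0^{1/3}$, where $\Phi_0$ is the solid fraction of the top layer. They concluded that this regime exists only for vertical walls.
- In the *planar* regime the pattern is irrelevant.

They gave no formula for the crossover between the first two.

The flattening of a film whose healing length exceeds the period goes back to Andelman, Joanny and Robbins [5], and a similar criterion appears in Ref. [6]. Later work treats grooved [7] and sinusoidal [6,8] walls by numerical density functional theory and sharp-kink or scaling arguments. The status of the sharp-kink approximation at planar walls is discussed in Ref. [9]. We know of no controlled derivation of these regimes from the density functional on a structured wall. We give one here, for general patterns.

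Lengths are measured in units of the molecular size $\sigma$. The solid occupies $z\le s(x)=R\hat s(x/R)$, $x\in\mathbb R^2$, where $R\ge1$ and $\hat s$ is a fixed bounded periodic function with maximum $0$. Lateral averages are written $\langle\cdot\rangle$. The following quantities are defined precisely in Sec. II:

- $\ell(x)$ is the height of the mid-density surface of any equilibrium profile;
- $h\simeq\Delta\rho\,\Delta\mu$ is the pressure deficit;
- $\gamma$ is the liquid–gas tension;
- $H\simeq\pi A/6$, with $A$ the Hamaker constant of Ref. [4].

The planar film thickness is $l_\pi=(H/h)^{1/3}$.

We call a pattern *flat-topped* if $\hat s$ has bounded variation, vanishes on a closed plateau $T$ with $C^2$ boundary and area fraction $0<\Phi_0<1$, and obeys $\hat s\le-c\,\mathrm{dist}(\cdot,T)$ for some $c>0$. This includes cylindrical posts and separated cavities with vertical, parabolic or trapezoidal walls. Let $\chi$ be the indicator function of $T$.

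**Theorem 1.** *For a flat-topped pattern let $R\to\infty$ with $R^{-3}\ll h\ll R^{-1}$. Then*

$$\big\langle|\ell-l_\pi\Psi_y(x/R)|\big\rangle=o\big((1+y)\,l_\pi\big),\qquad y=\frac{hR^2}{\gamma l_\pi},\tag{1}$$

*where $\Psi_y$ is the unique periodic solution, positive on $T$, of*

$$\nabla^2\Psi=y\,(1-\chi\Psi^{-3}).\tag{2}$$

For smaller $h$, let $\Phi(\zeta)$ be the area fraction on which $s\ge-\zeta$, known as the bearing-area curve. Define $L>0$ by

$$H\big\langle(L-s)^{-3}\big\rangle=h.\tag{3}$$

**Theorem 2.** *Let $\hat s$ be flat-topped, with $\nu=0$, or Lipschitz with $\Phi(\zeta)\asymp\min(1,\zeta/R)^\nu$ for some $0\le\nu\le2$. There are constants $C,\Theta_0>0$, independent of $R$ and $h$, such that for small $h$*

$$\langle|\ell-L|\rangle\le C\sqrt\Theta\,L\quad\text{whenever}\quad \Theta:=\Big(\frac{hR^2}{L}+L^{-1/4}\Big)\ln\big[2+(R/L)^\nu\big]\le\Theta_0.\tag{4}$$

Equation (3) is what results from *assuming* a flat sharp interface, as was done for particular patterns in Refs. [4,8]. Equations like (2) are familiar from interface models of striped or finite walls [5,10,11]. What is new is that the true minimizer obeys them, in explicit ranges which include films much thinner than the pattern size. The consequences announced in the abstract arise in those ranges.

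Section II derives the estimate on which both theorems rest. Section III proves them and describes the regimes. Section IV compares with published data, and Sec. V summarizes.

## II. From the density functional to an effective interface

### A. Model

Let $S$ and $F$ be the solid and fluid regions. We use the functional that is the starting point of Ref. [4],

$$\Omega[\rho]=\int_F\big[f(\rho)-\mu\rho-\rho_w\,\rho\,(J*1_S)\big]-\frac12\int_F\!\int_F J(\mathbf r-\mathbf r')\rho(\mathbf r)\rho(\mathbf r'),\qquad J\propto(1+r^2)^{-3}.$$

Here $f$ is the hard-sphere free energy density and $\rho_w=\rho_s\varepsilon_s/\varepsilon_f$ measures the wall strength. The condition $A>0$ means $\rho_w>\rho_l$. The temperature is fixed and subcritical. We use only that $f$ is smooth with $f''>0$, that $f'$ diverges at both ends of the density interval, and that the bulk has a single van der Waals loop.

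Profiles have the periodicity of the wall, and volume integrals are taken per unit projected area. Constants $C,c$ do not depend on $R$ or $\Delta\mu$. The symbol $\asymp$ means equality up to such constants.

Let $\rho_-$ and $\rho_+$ be the bulk gas and metastable liquid densities at the given $\mu$. Put $n=(\rho-\rho_-)/(\rho_+-\rho_-)$ and extend $\rho$ by $\rho_w$ into $S$, so that $n=1+a$ there with $a>0$. Up to a constant and a factor $\Delta\rho^2/(\rho_+-\rho_-)^2$, the excess grand potential is

$$\mathcal E[n]=\int_F\omega_h(n)+Q[n],\qquad Q[n]=\frac14\iint j(\mathbf r-\mathbf r')\,[n(\mathbf r)-n(\mathbf r')]^2 .$$

The kernel is $j=\Delta\rho^2J=j_6(1+r^2)^{-3}$, and $j_0=\int_{\mathbb R^3}j$. The potential $\omega_h$ has nondegenerate minima $\omega_h(0)=0$ and $\omega_h(1)=:h=\Delta\rho\Delta\mu+O(\Delta\mu^2)$. Since $\omega_0(m)\asymp m^2(1-m)^2$ on $[0,1]$, Taylor expansion at the two minima gives

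$$|\omega_h(m)-\omega_0(m)-h\,1_{m>1/2}|\le Ch\,\omega_0(m),\qquad 0\le m\le1.\tag{5}$$

Minimizers exist. Indeed, the part of $\mathcal E$ involving any bounded box is a convex functional plus a weakly continuous one, so $\mathcal E$ is weakly lower semicontinuous. Fix any minimizer $n$. Truncation shows $n\ge0$, and finite energy gives $n\in L^2(F)$. In $F$,

$$\omega_h'(n)=j*n-j_0n,\tag{6}$$

which keeps $\rho$ away from the ends of the density interval. We define

$$\ell(x)=s(x)+|\{z>s(x):n>\tfrac12\}|,\qquad \Pi=a\,j*1_S,\qquad W(x,z)=\int_z^\infty\Pi(x,z')\,dz'.$$

The disjoining pressure $\Pi$ decreases in $z$, so $W$ is convex in $z$. With $H=\pi aj_6/6$, lateral integration gives

$$\bar\Pi(z):=\langle\Pi(\cdot,z)\rangle=3H\Big\langle\int_{z-s}^\infty\frac{d\zeta}{(1+\zeta^2)^2}\Big\rangle=H\langle(z-s)^{-3}\rangle\,[1+O(z^{-2})].\tag{7}$$

We use one published result [12,13]. For an even positive kernel with finite first moment and a double well with equal minima, the planar equation $\omega_0'(m_0)=j*m_0-j_0m_0$ has a monotone solution with $m_0(-\infty)=1$ and $m_0(\infty)=0$. Because $f''>0$ and $j>0$, this solution is smooth and strictly decreasing. Define $\eta_t$ by $m_0(\eta_t)=t$, with $\eta_{1/2}=0$.

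Writing $j=j(\xi,\zeta)$ with lateral argument $\xi$, set

$$dN=\tfrac12\,j(\xi,\eta_t-\eta_{t'})\,dt\,dt'\,d^2\xi,\qquad \gamma=\tfrac12\int|\xi|^2\,dN,$$

where $t,t'\in(0,1)$. This is the Triezenberg–Zwanzig expression for the tension [14].

### B. Tails and level surfaces

**Lemma 1.** *Let $w\ge0$ be bounded and satisfy $(j_0+c)w\le j*w$ outside a set $E$. Then $w\le C\|w\|_\infty\,j*1_E$ outside $E$.*

*Proof.* Put $\hat j=j/j_0$ and $\vartheta=j_0/(j_0+c)<1$. Iteration gives $w\le\|w\|_\infty\sum_{k\ge1}\vartheta^k\hat j^{*k}*1_E$ outside $E$. If $k$ steps add up to $\mathbf r$, one of them has length at least $r/k$. Hence $\hat j^{*k}(r)\le k\hat j(r/k)\le k^7\hat j(r)$, and the series can be summed. ∎

By (6), the lemma applies to $u=(n-1)_+$ with $E=S$. It also applies to $m_0$ and $1-m_0$ with $E$ a half-space. Therefore

$$u\le C\Pi\ \text{ in }F,\qquad \min(m_0,1-m_0)\le C(1+|z|)^{-3}.\tag{8}$$

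The next lemma uses the convexity of the energy in the heights of the level surfaces, an idea taken from Alberti and Bellettini [12]. We keep the remainder, which will control the interface.

Let $0\le m\le1$, with $m\in L^2(z>0)$ and $1-m\in L^1(z<0)$. Put

$$l_t(x)=\int(1_{m>t}-1_{z<0})\,dz,\qquad \phi_t=l_t-\eta_t,\qquad E_0[m]=\int\omega_0(m)+Q[m],$$

and let $\gamma_0=E_0[m_0]$.

**Lemma 2.** *With $\delta=\phi_t(x)-\phi_{t'}(x+\xi)$,*

$$E_0[m]-\gamma_0\ \ge\ B:=\frac12\int dt\,dt'\,d^2\xi\,\Big\langle\int_0^\delta(\delta-\zeta)\,j(\xi,\eta_t-\eta_{t'}+\zeta)\,d\zeta\Big\rangle\ \ge 0.\tag{9}$$

*The first inequality is an equality if $m$ decreases in $z$.*

*Proof.* The layer-cake formula gives

$$\int\omega_0(m)=\int_0^1\omega_0'(t)\langle l_t\rangle\,dt,\qquad Q[m]=\iint_{t<t'}dt\,dt'\iint j\;1_{m(\mathbf r)>t'}\,1_{m(\mathbf r')\le t}.$$

For any two sets, $1_X(1-1_Y)\ge\max(0,1_X-1_Y)$. Integrating along vertical lines therefore yields

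$$Q[m]\ge\iint_{t<t'}dt\,dt'\int d^2\xi\,\big\langle K\big(\xi,l_{t'}(x)-l_t(x+\xi)\big)\big\rangle,\qquad K(\xi,d)=\int j(\xi,\zeta)(d-\zeta)_+\,d\zeta,$$

with equality for decreasing $m$.

Expand $K$ about $d=\eta_{t'}-\eta_t$, using $\partial_d^2K=j$. The zeroth-order terms sum to $\gamma_0$, and the symmetrized Taylor remainder is $B$.

For the linear terms put $k(d)=\int\partial_dK\,d^2\xi$. Then $k(d)+k(-d)=j_0$ and $(j*m_0)(\eta_t)=\int_0^1k(\eta_{t'}-\eta_t)\,dt'$. The planar equation thus reads

$$\omega_0'(t)=\int_t^1k(\eta_{t'}-\eta_t)\,dt'-\int_0^tk(\eta_t-\eta_{t'})\,dt',$$

so the coefficient of $\langle\phi_t\rangle$ vanishes. All three terms here are $O(t)$, and $\int t\langle|\phi_t|\rangle\,dt<\infty$. The cancellation is therefore between absolutely convergent integrals. ∎

### C. The reduction estimate

We now bound the distance of $\ell$ from a trial interface by a duality gap, in the manner of convex analysis [15].

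Let $b_0>s$ and $b$ be periodic Lipschitz functions, with $\nabla^2b$ bounded. Let $q(x)\ge0$ be a trial disjoining pressure. Define

$$g=h-\gamma\nabla^2b-q,\qquad G(x)=\sup_{z\ge s(x)}\{W(x,b_0)-W(x,z)-q\,(z-b_0)\},$$

$$e(x,z)=(1+|z-b_0(x)|)^{-3},\qquad \mathcal R=\int_F\Pi\,e+\int_Se^2 .$$

**Proposition.** *Suppose that $|g|\le h$, and that $h$, $q$, $|\nabla b|$, $|\nabla b_0|$ and $\Pi(x,b_0)$ are all at most $\varepsilon^4$, with $\varepsilon$ sufficiently small. Then*

$$\begin{aligned}\langle g(\ell-b_0)\rangle\le{}&\frac\gamma2\langle|\nabla(b-b_0)|^2\rangle+\langle G\rangle+C(h+\mathcal R)\\&+C\varepsilon\big\langle|\nabla b|^2+|\nabla b_0|^2+W(x,b_0)+h|\ell-b_0|\big\rangle.\end{aligned}\tag{10}$$

*Proof. Step 1: separating the wall layer.* Write $n=m+u$ with $m=\min(n,1)$. Since $u(1-m)=0$,

$$\mathcal E[n]=\mathcal E_++\int_F\omega_h(m)+Q[m]+\iint j(\mathbf r-\mathbf r')\,u(\mathbf r)\,[1-m(\mathbf r')],$$

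where $\mathcal E_+=\int_F[\omega_h(1+u)-h]+Q[u]$.

As $u\ge a1_S$, the last term is at least $\int_F(1-m)\Pi$. Because $\Pi$ decreases in $z$, this is at least $\int_0^1\langle W(x,l_t)\rangle\,dt$. Note that $l_t\ge s$ and $l_{1/2}=\ell$. With (5) and (9),

$$\mathcal E[n]\ge\mathcal E_++\gamma_0-Ch+(1-Ch)B+h\langle\ell-s\rangle+\int_0^1\langle W(x,l_t)\rangle\,dt.\tag{11}$$

*Step 2: a competitor with the same wall layer.* Put $\tilde m=m_0(z-b_0(x))$ and $v=1-\tilde m$. Take $\tilde n=1+u-v1_F$.

Since $\omega_h'(0)=\omega_h'(1)=0$,

$$\omega_h(\tilde m+u)\le\omega_h(\tilde m)+[\omega_h(1+u)-h]+Cu\min(v,\tilde m+u).$$

By (8), the last term integrates to at most $C\mathcal R+C\int_{z>b_0}\Pi^2\le C\mathcal R+C\varepsilon\langle W(x,b_0)\rangle$.

Below the trial interface, $v\le Ce$ and $j*v\le Ce$. To see the second bound, split the convolution at one quarter of the vertical distance to the interface. Above the interface, $j*v-j_0v\le j_0\tilde m\le Ce$. Expanding the quadratic form $Q$ gives

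$$Q[\tilde n]=Q[u]+Q[v1_F]+\int_Fv\Pi+\int_Fu\,[\,j*(v1_F)-j_0v\,],\qquad Q[v1_F]\le Q[v]+\int_Sv\,(j*v).$$

Hence $Q[\tilde n]\le Q[u]+Q[\tilde m]+\langle W(x,b_0)\rangle+C\mathcal R$.

For $\tilde m$, Lemma 2 holds with equality and $\phi_t=b_0$. We have

$$|\partial_\zeta\ln j|\le3(1+|\xi|^2)^{-1/2},\qquad \langle[b_0(x+\xi)-b_0(x)]^2\rangle\le\langle(\xi\cdot\nabla b_0)^2\rangle.$$

It follows that $E_0[\tilde m]\le\gamma_0+(1+C\varepsilon)\frac\gamma2\langle|\nabla b_0|^2\rangle$. Using (5) again,

$$\mathcal E[\tilde n]\le\mathcal E_++\gamma_0+h\langle b_0-s\rangle+(1+C\varepsilon)\Big\langle\frac\gamma2|\nabla b_0|^2+W(x,b_0)\Big\rangle+C(h+\mathcal R).\tag{12}$$

*Step 3: extracting the stiffness from $B$.* Since $|\partial_\zeta\ln j|\le3$,

$$B\ge\int dN\,\langle\beta(\delta)\rangle,\qquad \beta(\delta)=\int_0^{|\delta|}(|\delta|-\zeta)\exp(-3\zeta)\,d\zeta.$$

The Legendre transform of $\beta$ has second derivative $(1-3|X|)^{-1}$, so

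$$\beta(\delta)\ge X\delta-\frac{X^2}{2(1-3|X|)}\qquad\text{for }|X|<\tfrac13.\tag{13}$$

Put $\lambda=\varepsilon^{-1/2}$ and $I=\{t:|\eta_t|\le\lambda\}$. Let $N_\lambda$ be the restriction of $N$ to $t,t'\in I$ and $|\xi|\le\lambda$. By (8),

$$\theta:=|I|=1-O(\varepsilon),\qquad \gamma_\lambda:=\tfrac12\int|\xi|^2dN_\lambda=\gamma-O(\varepsilon).$$

By Green's formula, the mean of $b(x+\xi)-b(x)$ over the directions of $\xi$ equals $\frac14|\xi|^2\,(p_{|\xi|}*\nabla^2b)(x)$. Here $p_r(x)=\frac{2}{\pi r^2}\ln_+(r/|x|)$ is a probability density. The symmetry $t\leftrightarrow t'$ then gives

$$\int dN_\lambda\,\langle[b(x)-b(x+\xi)]\,\delta\rangle=-\gamma_\lambda\langle\psi\nabla^2b\rangle,\qquad \psi:=\frac1{2\gamma_\lambda}\int dN_\lambda\,|\xi|^2\,p_{|\xi|}*\phi_t.$$

Choose $X=\theta\gamma\,[b(x)-b(x+\xi)]/[(1-\varepsilon)\gamma_\lambda]$ in (13), so that $|X|\le C\varepsilon^{7/2}$. This yields

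$$(1-\varepsilon)B\ge-\theta\gamma\langle\psi\nabla^2b\rangle-(1+C\varepsilon)\frac\gamma2\langle|\nabla b|^2\rangle.\tag{14}$$

*Step 4: the level surfaces stay close to $\psi$.* The value $\psi(x)$ is an average of $\phi_{t'}(x+\xi')$ under a probability measure on $I\times\{|\xi'|\le\lambda\}$. The $t'$-marginal of this measure has bounded density.

Compare both $\phi_t(x)$ and $\phi_{t'}(x+\xi')$ with $\phi_{t''}(x+\xi'')$, where $(t'',\xi'')$ is uniformly distributed on the same set. Apply $|\delta|\le1+C\beta(\delta)$ to each difference. The resulting weights on pairs of levels and lateral separations have density at most $C\lambda^{-2}$, and on their support $j\ge c\lambda^{-6}$. Hence, for any $0\le w(x)\le2\varepsilon^4$,

$$\int_I\langle w\,|\phi_t-\psi|\rangle\,dt\le2\langle w\rangle+C\lambda^4\|w\|_\infty B\le2\langle w\rangle+C\varepsilon^2B.\tag{15}$$

As $l_t$ is monotone in $t$, we have $|\ell-\psi|\le4\int_{1/4}^{3/4}|l_t-\psi|\,dt$. Therefore also

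$$\langle w\,|\ell-\psi|\rangle\le C\langle w\rangle+C\varepsilon^2B.\tag{16}$$

*Step 5: combination.* Note that $\langle q\rangle=h-\langle g\rangle\le2h$ and $\int|\eta_t|\,dt<\infty$. Drop the levels outside $I$, which is allowed because $W\ge0$. The definition of $G$ and (15) then give

$$\int_0^1\langle W(x,l_t)\rangle\,dt\ge\theta\big\langle W(x,b_0)-G-q(\psi-b_0)\big\rangle-Ch-C\varepsilon^2B.$$

Insert this and (14) into (11). The linear terms combine to

$$\big\langle\theta(g-h)(\psi-b_0)+\theta\gamma\nabla b\cdot\nabla b_0+h\ell\big\rangle .$$

Replace $\psi$ by $\ell$, using (16) with $w=h-g$. The errors of order $\varepsilon^2B$ and $hB$ are absorbed by the part $\varepsilon B$ not used in (14). Finally,

$$\theta(g-h)(\ell-b_0)+h\ell=g(\ell-b_0)+hb_0+(1-\theta)(h-g)(\ell-b_0).$$

The inequality $\mathcal E[n]\le\mathcal E[\tilde n]$, together with (12), now gives (10). ∎

**Remark.** Inequality (10) also holds for any minimizer $\ell\ge s$ of the local Hamiltonian of Ref. [4], $\langle\gamma\sqrt{1+|\nabla\ell|^2}+h\ell+W(x,\ell)\rangle$. To see this, compare with $b_0$, and use the definition of $G$ together with

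$$\sqrt{1+|\nabla\ell|^2}\ge\nabla b\cdot\nabla\ell+\sqrt{1-|\nabla b|^2}.$$

Both theorems therefore hold in that model too.

We shall also need a simple bound. Suppose that $b_0-s\ge d\ge1$ and $|\nabla b_0|\le1$. For $z\ge b_0-d/2$ one has $\Pi\le C(d+z-b_0)^{-3}$, and for smaller $z$ one has $e\le8d^{-3}$. Moreover, $\int_F\Pi$ is at most a constant times the wall area per projected area, which does not depend on $R$. Thus

$$\mathcal R\le Cd^{-3},\qquad \Pi(x,b_0)\le Cd^{-3},\qquad W(x,b_0)\le Cd^{-2}.\tag{17}$$

## III. Results

### A. Large $\Delta\mu$: postfilling regime and crossover

**The scaling function.** Let $\tau$ be the torsion function of the cavities, defined by $-\nabla^2\tau=1$ outside $T$ and $\tau=0$ on $T$. It is Lipschitz.

The constant $1$ is a supersolution of (2). To construct a subsolution, let $\epsilon>0$ and $M=y\|\nabla\tau\|_\infty$.

- Outside $T$ take $\epsilon-y\tau$.
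- On $T$ take $\epsilon(1+t-t^2/2)$, where $t=\min\{1,M\,\mathrm{dist}(\cdot,\partial T)/\epsilon\}$.

The kink at $\partial T$ is convex. On $T$ the Laplacian is at least $-M^2/\epsilon-CM$, which exceeds $y[1-(3\epsilon/2)^{-3}]$ for small $\epsilon$. So this is a subsolution.

Hence (2) has a solution with $\epsilon\le\Psi_y\le1$ on $T$. It is unique, and a comparison principle holds, because the right side of (2) is nondecreasing in $\Psi$ and strictly increasing on $T$. Both $\epsilon^{-1}$ and $\|\nabla\Psi_y\|_\infty$ are bounded for $y$ in compact subsets of $(0,\infty)$.

Since $\Psi_y+y\tau$ is harmonic in the cavities,

$$0<\Psi_y+y\tau\le1.\tag{18}$$

Averaging (2) gives $\langle\chi\Psi_y^{-3}\rangle=1$. Multiplying (2) by $\Psi_y$ and averaging then gives

$$\langle|\nabla\Psi_y|^2\rangle=y\langle\chi\Psi_y^{-2}-\Psi_y\rangle\le y+y^2\langle\tau\rangle.\tag{19}$$

For small $y$, let $\nabla^2\varphi=1-\chi/\Phi_0$ with $\langle\chi\varphi\rangle=0$. Comparison with $\Phi_0^{1/3}+y(\varphi\pm\|\varphi\|_\infty)$ shows that $\Psi_y=\Phi_0^{1/3}+O(y)$. Then $\nabla^2(\Psi_y-y\varphi)=O(y^2)$, and the condition $\langle\chi\Psi_y^{-3}\rangle=1$ fixes the constant:

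$$\Psi_y=\Phi_0^{1/3}+y\varphi+O(y^2),\qquad \langle\varphi\rangle=-\langle|\nabla\varphi|^2\rangle.\tag{20}$$

**Proof of Theorem 1.** By passing to subsequences, we may assume that $y$ converges in $[0,\infty]$.

Suppose first that $y\to0$. We use Theorem 2, whose proof below is independent of this one. By (3), $\Phi_0^{1/3}l_\pi\le L\le l_\pi$, so $\Theta\to0$ and $L/R\to0$. Dominated convergence gives $(L/l_\pi)^3=\langle(1-s/L)^{-3}\rangle\to\Phi_0$. Now (1) follows from (4) and (20).

In the other cases put $Z=hR^2/\gamma=yl_\pi$. Let $y_0=y$ if the limit is finite, and let $y_0\ge1$ be fixed if it is infinite. For a small fixed $\kappa>0$ choose

$$b_0=\frac{Z}{y_0}\Psi_{y_0}(x/R),\qquad g=\kappa h\,\mathrm{sgn}(\ell-b_0),\qquad q=(h-\langle g\rangle)\,(\chi\Psi_{y_0}^{-3})(x/R).$$

Let $b=(1-\langle g\rangle/h)\,b_0+b_1$, where $\gamma\nabla^2b_1=\langle g\rangle-g$. By (2), $g=h-\gamma\nabla^2b-q$, as the Proposition requires.

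At fixed $y_0$, all slopes are $O(hR)\to0$. Since $\hat s\le-c\,\mathrm{dist}(\cdot,T)$, this implies $b_0-s\ge c(y_0)Z\to\infty$. Thus (17) applies with $d\asymp Z$, and we may let $\varepsilon\to0$ in (10).

By (19) and the Poincaré inequality, $\langle|\nabla(b-b_0)|^2\rangle\le C\kappa^2hZ$. The constant is uniform for $y_0$ bounded away from zero. Since $Z^{-2}=hZ/(Hy^3)$, the remaining error terms of (10) are $o(hZ)$ or can be absorbed on the left. Hence

$$\limsup\frac{\langle|\ell-b_0|\rangle}{Z}\le C\kappa+\frac1\kappa\limsup\frac{\langle G\rangle}{hZ}.\tag{21}$$

On the plateau $s=0$, and elsewhere $q=0$. Therefore $G\le W(x,b_0)+qb_0$ everywhere.

*Finite limit of $y$.* Here $G\le ChZ$, and we take limits at fixed $x/R$.

- Inside a cavity, the point $(x,b_0)$ lies at a distance of order $R$ from the solid. So $G=W(x,b_0)=O(R^{-2})=o(hZ)$.
- In the interior of $T$, $W(x,z)$ differs from the planar potential by $O(R^{-2})$, uniformly in $z\ge0$. Also $q=[1+O(\kappa)]H/b_0^3$. For the convex planar potential, the supremum defining $G$ is attained at $z=b_0[1+O(\kappa)+o(1)]$. Hence $G\le[C\kappa^2+o(1)]hZ$.

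By the reverse Fatou lemma, the right side of (21) is at most $C\kappa$. Letting $\kappa\to0$ proves (1).

*Infinite limit of $y$.* Now $W(x,b_0)=o(hZ)$ and $\langle qb_0\rangle\le2hZ/y_0$. By (18), $|b_0-l_\pi\Psi_y(x/R)|\le Z/y_0+l_\pi$. Letting first $y_0\to\infty$ and then $\kappa\to0$ proves (1). ∎

**Consequences.** The postfilling regime ends at $y\approx1$, that is, at

$$\Delta\mu_\pi^e\approx\frac{\gamma^{3/4}H^{1/4}}{\Delta\rho}\,R^{-3/2}.\tag{22}$$

This confirms the healing-length criterion [5,6] for flat-topped patterns. The entire crossover depends on the cavities only through the shape of their openings.

For $y\gg1$, Eqs. (1) and (18) give $\ell\simeq-(hR^2/\gamma)\,\tau(x/R)$. Let $r$ be the distance from the cavity center in units of $R$. Then $\tau=(1-r^2)/2$ for a groove and $\tau=(1-r^2)/4$ for a circular pit. This is the covariance of Ref. [4], in the small-slope part of the postfilling regime. The averages of $\tau$ over the openings are $1/3$ and $1/8$. Their ratio is not $2$, which is why lateral averages violate the covariance.

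For grooves of width $2R$ and period $P$, Eq. (2) reduces to a quadrature. Put $V(\Psi)=\Psi+\frac12\Psi^{-2}$. In the groove, $\Psi=\Psi_e-\frac y2(1-r^2)$. The edge value $\Psi_e$ and the ridge-center value $\Psi_r$ follow from the first integral on the ridge and continuity of $\Psi'$:

$$V(\Psi_e)-V(\Psi_r)=\frac y2,\qquad \int_{\Psi_e}^{\Psi_r}\frac{d\Psi}{\sqrt{2y\,[V(\Psi)-V(\Psi_r)]}}=\frac P{2R}-1.$$

In this geometry $\varphi'$ is a triangular wave of unit amplitude. Thus $\langle\Psi_y\rangle=\Phi_0^{1/3}-y/3+O(y^2)$ for every $P/R>2$.

### B. Small $\Delta\mu$: effective planar, intermediate and planar regimes

**Proof of Theorem 2.** For small $\Theta_0$, the height $L$ is large. By (7) and the hypothesis on $\Phi$, for large $z$,

$$\bar\Pi(z)\asymp-z\bar\Pi'(z)\asymp z^{-3}\min(1,z/R)^\nu.\tag{23}$$

Let $\mathcal L$ denote the logarithm in (4), and put $\kappa=\sqrt\Theta$. Take $b_0=L_1$, where $\bar\Pi(L_1)=h$. By (7) and (23), $L_1=L[1+O(L^{-2})]$. Choose

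$$g=\kappa h\,\mathrm{sgn}(\ell-L_1),\qquad q=\Pi(\cdot,L_2),\qquad\text{where }\bar\Pi(L_2)=h-\langle g\rangle.$$

By (23), $|L_2-L_1|\le C\kappa L$. Since $W$ is convex, the supremum in $G$ is attained at $z=L_2$. Hence

$$\langle G\rangle=\int_{L_1}^{L_2}[\bar\Pi(z)-\bar\Pi(L_2)]\,dz\le C\kappa^2hL.$$

Integrating (23) gives $\langle W(x,L_1)\rangle\le ChL\mathcal L$.

Next we show $\mathcal R\le Ch$. For flat-topped patterns this follows from (17). For Lipschitz patterns, $\Pi\le C(1+z-s)^{-3}$, and so $\mathcal R\le C\langle(L_1-s)^{-3}\rangle\le Ch$.

Let $b$ be the zero-mean solution of $\gamma\nabla^2b=h-g-q$. The function $q+|g|$ is at most $CL^{-3}$, and its integral over a cell is at most $ChR^2$. Within a cell, the periodic Green function is bounded by $C(1+|\ln(|x|/R)|)$ and its gradient by $C/|x|$. Splitting the Green integrals at the radius $(hR^2L^3)^{1/2}$ gives

$$\|b\|_\infty\le ChR^2\mathcal L,\qquad \|\nabla b\|_\infty^2\le ChR^2L^{-3}\le CL^{-2}.$$

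Consequently $\gamma\langle|\nabla b|^2\rangle=\langle b\,(q+g)\rangle\le Ch^2R^2\mathcal L$.

The Proposition therefore applies with $\varepsilon=CL^{-1/4}\le C\kappa^2$. It gives

$$(\kappa-C\kappa^2)\,h\,\langle|\ell-L_1|\rangle\le ChL\,(\kappa^2+\Theta),$$

which is (4). ∎

For flat-topped patterns, Theorem 2 covers all $h\ll R^{-3/2}$. Together the two theorems thus cover all $0<h\ll R^{-1}$.

**Effective planar regime.** For every flat-topped pattern, $\ell\simeq\Phi_0^{1/3}l_\pi$ throughout $R^{1/2}\ll l_\pi\ll R$. This includes the parabolic and trapezoidal cavities for which Ref. [4] excluded the regime. It also includes posts, for which the regime was conjectured there.

The shape of the walls decides only how the regime ends. For cavities of depth $D$, Eq. (3) reads

$$\frac hH=\frac{\Phi_0}{L^3}+(1-\Phi_0)\times\begin{cases}(L+D)^{-3}&\text{for vertical walls,}\\[3pt] \dfrac{L^{-2}-(L+D)^{-2}}{2D}&\text{for parabolic pits.}\end{cases}\tag{24}$$

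The relative correction is of order $(L/D)^3$ in the first case and $L/D$ in the second. For $L\gg D$ every pattern reaches the planar regime, $L\simeq l_\pi$.

**A second covariance.** Equation (3) involves only the bearing-area curve. Whenever $\Theta\to0$, two substrates with the same $\Phi(\zeta)$ therefore carry the same film to leading order, whatever their lateral arrangement.

In particular, pits with depth profile $d(r)$ are equivalent, at equal $\Phi_0$ and equal $\Delta\mu$, to grooves with depth profile $d(\sqrt r)$. For example, parabolic pits are equivalent to V-shaped grooves. Unlike the postfilling covariance, this one holds for the lateral average $\langle\ell\rangle$.

**Intermediate exponents.** Suppose that $\Phi(\zeta)\simeq(\zeta/\zeta_0)^\nu$ for $\zeta\ll R$, with $\zeta_0\propto R$. Write $\langle(L-s)^{-3}\rangle=3\int_0^\infty\Phi(\zeta)(L+\zeta)^{-4}d\zeta$. For $L\ll R$, dominated convergence turns this into a Beta integral, and

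$$L\simeq\left[\frac{\Gamma(1+\nu)\,\Gamma(3-\nu)}{2}\,\frac{H}{\zeta_0^\nu\,h}\right]^{1/(3-\nu)}.\tag{25}$$

By (4), the true film obeys this law for $R^{\alpha}\le L\ll R$, with any $\alpha>(2-\nu)/(4-\nu)$. With $D$ the peak-to-valley height, some examples are:

| Pattern | $\nu$ | Film height | Lower bound on $\alpha$ |
|---|---|---|---|
| flat top | $0$ | $(\Phi_0H/h)^{1/3}$ | $1/2$ |
| sinusoid | $1/2$ | $[3H/(8\sqrt D\,h)]^{2/5}$ | $3/7$ |
| sawtooth | $1$ | $[H/(2Dh)]^{1/2}$ | $1/3$ |
| square pyramids | $2$ | $H/(D^2h)$ | $0$ |

Summits of the form $\hat s\simeq-|x|^{2/\nu}$ realize every exponent in $(1/3,1]$.

For the sinusoid, Eq. (3) agrees with the flat-interface limit of the binding potential of Ref. [8]. That potential was expanded there for films much thicker than the amplitude. The exponent $2/5$ belongs to the opposite limit.

## IV. Comparison with published data

The following figures are order-of-magnitude evaluations of the formulas above, using the parameters quoted in Ref. [4]. They are not error bounds, because these patterns are only moderately large.

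The parabolic grooves of Ref. [4] have $R=120$, $P=250$, $D=500$, $H\approx0.173$ and $\gamma\approx0.478$, so that $\Phi_0=0.04$. Flatness requires $hR^2/\gamma\ll L$, which means

$$L\gg(\Phi_0HR^2/\gamma)^{1/4}\approx4.$$

The plateau dominates Eq. (3) for

$$L\ll4\Phi_0D/(1-\Phi_0)\approx80.$$

The window spans little more than a decade and has corrections from both ends. This plausibly explains why only a broad crossover was seen.

For methylcyclohexane on the pitted silicon of Ref. [1], Eq. (22) corresponds to $l_\pi\approx19$ Å and a temperature offset $\Delta T\approx0.4$ K. Reference [4] places the end of the postfilling regime at $\Delta T\approx0.7$ K, where $y\approx2$. This agrees with a crossover at $y$ of order one.

## V. Summary and outlook

We have derived the late stages of complete wetting on periodic substrates directly from a nonlocal density functional. For flat-topped patterns, Eq. (2) joins the postfilling and effective planar regimes and places their crossover at $\Delta\mu\propto R^{-3/2}$. The effective planar regime occurs for sloping as well as vertical walls. More generally, the film near coexistence is fixed by the bearing-area curve through Eq. (3). This leads to a covariance for laterally averaged films and to the exponents $1/(3-\nu)$.

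The results are restricted to mean-field theory with a local hard-sphere term and pairwise additive forces, the setting from which Ref. [4] starts. They control the lateral mean of the absolute deviation of $\ell$, not its value at a single point. They do not cover $hR\gtrsim\gamma$, where the cavities fill and the meniscus is steep. The rate in (4) is probably not optimal.

Natural extensions are pointwise bounds and the inclusion of capillary waves. Experimentally, a deep sawtooth grating would test the predicted crossover from the exponent $1/2$ to $1/3$, with an amplitude fixed by the planar isotherm and the groove depth.
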